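\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf The sharp dimension for $C^{1,1}$ regularity\\ in higher order obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Frehse's $C^{1,1}$ theorem for the biharmonic obstacle problem extends to all elliptic operators of order $2m\ge4$ in $\R^N$ if and only if $N\le 2m-1$. The positive result requires only H\"older continuous coefficients, while the counterexample has constant coefficients and an obstacle of class $C^2$. We also prove $C^2$ regularity for $N\le 2m-2$, and for uniformly convex nonlinear plate energies in the plane.
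\end{abstract}

\section{Introduction}

This paper determines in which dimensions the solution of an obstacle problem for a general higher order elliptic operator has bounded second derivatives whenever the obstacle does.

For second order operators this is true in every dimension, and for wide classes of linear and nonlinear equations \cite{F2,BK}. The higher order theory has been developed mainly for the bilaplacian; we refer to \cite{DH} for a survey, and to \cite{CFT,Sc,Al} for two obstacles, thin obstacles and free boundaries. Frehse proved that solutions of the biharmonic obstacle problem belong to $H^3_{loc}$ \cite{F1} and to $C^{1,1}_{loc}$ \cite{F3}, in every dimension. Caffarelli and Friedman \cite{CF} gave a proof by potential theory, and showed that solutions are of class $C^2$ in the plane.

These pointwise results rest on special features of $\Delta^2$: the Laplacian of a solution is subharmonic, and the second derivatives of the fundamental solution satisfy an explicit one-sided inequality. M\"uller \cite{M} extended the latter estimate to squares of second order operators in the plane. A general operator is not a product of real second order operators, and it may behave quite differently. For instance, its fundamental solution can change sign if $N\ge 2m+2$ \cite{GRS}. We are not aware of any previous result that decides whether Frehse's theorem survives for such operators.

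Let $m\ge2$, let $\Omega\subset\R^N$ be a bounded domain, and set
\[
a(u,v)=\sum_{|\alpha|=|\beta|=m}\int_\Omega a_{\alpha\beta}D^\beta u\,D^\alpha v\,dx,\qquad
Lu=(-1)^m\!\!\sum_{|\alpha|=|\beta|=m}\!\! D^\alpha(a_{\alpha\beta}D^\beta u).
\]
The coefficients are real, not necessarily symmetric, and for some $0<\gamma<1$ and $\lambda>0$ they satisfy
\begin{equation}\label{ell}
a_{\alpha\beta}\in C^{0,\gamma}(\overline\Omega),\qquad
P(x,\xi):=\sum a_{\alpha\beta}(x)\xi^{\alpha+\beta}\ge\lambda|\xi|^{2m}.
\end{equation}
Given an obstacle $\psi\in C^{1,1}(\overline\Omega)$ and a load $f\in L^\infty(\Omega)$, we study the problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
u\ge\psi,\quad Lu\ge f&\text{in }\Omega,\\
Lu=f&\text{in }\{u>\psi\}.
\end{cases}
\end{equation}

\begin{dfn}
A function $u\in H^m(\Omega)$ is a solution of \eqref{P} if $u\ge\psi$ a.e.\ and $a(u,\vp)\ge\int_\Omega f\vp\,dx$ for every $\vp\in H^m_0(\Omega)$ with $u+\vp\ge\psi$ a.e.
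\end{dfn}

Our main theorem is the following.

\begin{thm}\label{main}
Let $m\ge2$.
\begin{enumerate}
\item[{\rm(i)}] If $N\le 2m-1$ and \eqref{ell} holds, every solution of \eqref{P} belongs to $C^{1,1}_{loc}(\Omega)$. For $\Omega'\Subset\Omega$,
\begin{equation}\label{est}
\|D^2u\|_{L^\infty(\Omega')}\le C\big(\|u\|_{H^m(\Omega)}+\|f\|_{L^\infty(\Omega)}+\|D^2\psi\|_{L^\infty(\Omega)}\big),
\end{equation}
where $C$ depends only on $L$, $\Omega$ and $\Omega'$.
\item[{\rm(ii)}] If moreover $N\le 2m-2$ and $\psi\in C^2(\Omega)$, then $u\in C^2(\Omega)$.
\item[{\rm(iii)}] If $N\ge 2m$, there exist a constant, symmetric, positive definite matrix $(a_{\alpha\beta})$, a domain $\Omega$, an obstacle $\psi\in C^2(\overline\Omega)$, and a solution of \eqref{P} with $f=0$ which does not belong to $C^{1,1}_{loc}(\Omega)$. For $N=2m$ one can take $\Omega=B_1$, $\psi<0$ on $\pd B_1$, and $u\in H^m_0(B_1)$.
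\end{enumerate}
\end{thm}

Thus Frehse's theorem holds for all fourth order operators exactly when $N\le3$. In $\R^4$ it fails for
\[
L=(\pd_1^2+\pd_2^2-\pd_3^2)^2+(\pd_4^2-\pd_3^2)^2+\ve\pd_3^4+\delta\Delta^2
\]
with suitable $\ve,\delta>0$. The obstacle in (iii) is of class $C^2$, as in \cite{CF}. The estimate \eqref{est} then fails among smooth obstacles as well (Remark \ref{smooth}). We do not decide whether a single $C^\infty$ obstacle can produce an unbounded Hessian when $N=2m$.

In the plane, linearity can also be dispensed with.

\begin{thm}\label{nonlin}
Let $N=2$, and let $F$ be a $C^3$ function on symmetric matrices with $\lambda\,\Id\le F''\le\Lambda\,\Id$ and $|F'''|\le\Lambda$. Suppose that $u\in H^2(\Omega)$, $u\ge\psi$, minimizes $\int_\Omega F(D^2v)\,dx$ among all $v\ge\psi$ with $v-u\in H^2_0(\Omega)$. Then $u\in C^{1,1}_{loc}(\Omega)$. If $\psi\in C^2(\Omega)$, then $u\in C^2(\Omega)$.
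\end{thm}

The positive results follow the scheme of \cite{CF}: a potential of the measure $Lu-f$ is bounded first on the coincidence set and then everywhere. In place of subharmonicity we use the plane wave formula, which shows that for $N=2m-1$ the fundamental solution of every operator with constant coefficients is concave. For $N=2m$ this sign is lost. We find an operator and a positive measure, carried by a three-dimensional subspace, whose potential has at the origin a Hessian that vanishes along the subspace and is positive across it. Adding rescaled copies of this potential gives the counterexample.

Section 2 contains two lemmas on potentials of measures carried by the coincidence set. In Section 3 we apply them to linear operators and prove Theorem \ref{nonlin}. In Section 4 we construct the counterexample and complete the proof of Theorem \ref{main}.

\subsection{Notation}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $dS$ for the surface measure on the unit sphere $S^{N-1}$. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $A:B$ is the trace of $AB$. The letters $c,C$ denote positive constants. For a finite measure $\nu\ge0$ we set
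\begin{equation}\label{J}
J_\rho(x)=\int\log^+\frac{\rho}{|x-y|}\,d\nu(y)=\int_0^\rho\nu(B_r(x))\,\frac{dr}{r}.
\end{equation}
This function is lower semicontinuous in $x$ and nondecreasing in $\rho$.

\section{Potential estimates on the coincidence set}

Throughout this section $u\in C^0(B_R)\cap W^{2,1}(B_R)$, $\psi\in C^{1,1}(\overline B_R)$, and $\nu\ge0$ is a finite measure with compact support, such that
\[
w:=u-\psi\ge0\ \text{ in }B_R,\qquad w=0\ \text{ on }B_R\cap\supp\nu .
\]
The first lemma combines the contact argument of \cite{CF} with the classical proof of the bounded maximum principle for potentials (see \cite[Chapter I]{L}).

\begin{lem}\label{bound}
Let $k(t)=1/t$ or $k(t)=\log^+(R/t)$, and let $I(x)=\int k(|x-y|)\,d\nu(y)$. If $\Delta u\le\Theta-cI$ a.e.\ in $B_R$ for some $\Theta\ge0$, then
\[
\sup_{B_{R/2}}I\le C(N,c,R)\big(\Theta+\|D^2\psi\|_{L^\infty}+\nu(\R^N)\big).
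\]
\end{lem}

\begin{proof}
Let $M=(\Theta+\|\Delta\psi\|_{L^\infty})/c$. Suppose that $I(z)>M$ at some $z\in B_R\cap\supp\nu$. Since $I$ is lower semicontinuous, $\Delta w$ is bounded above by a negative constant near $z$. This is impossible, because $w$ has a minimum at $z$. Hence $I\le M$ on $B_R\cap\supp\nu$.

We may assume $\nu\neq0$. Given $x\in B_{R/2}$, let $z$ be a point of $\supp\nu$ nearest to $x$. If $|x-z|\ge R/4$, then $I(x)\le k(R/4)\nu(\R^N)$. Otherwise $z\in B_R$. For $y\in\supp\nu$ we have $|z-y|\le2|x-y|$, and $k(t/2)\le2k(t)+1$. Therefore $I(x)\le2M+\nu(\R^N)$.
\end{proof}

For the logarithmic kernel, a two-sided matrix inequality gives continuity. The next lemma is an abstract version of the planar theorem of \cite{CF}.

\begin{lem}\label{cont}
Let $\tilde\nu=\nu+b\,dx$ with $0\le b\in L^1(\R^N)$, and set
\[
\omega_\rho(x)=C\rho+C\int\min\Big\{1,\frac{\rho}{|x-y|}\Big\}\,d\tilde\nu(y).
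\]
Suppose that for every $\rho\in(0,R]$ there is a continuous matrix field $A_\rho$ on $\overline B_R$ such that
\begin{equation}\label{two}
(cJ_\rho-\omega_\rho)\,\Id\le A_\rho-D^2u\le(CJ_\rho+\omega_\rho)\,\Id\quad\text{a.e.\ in }B_R,
\end{equation}
with $c,C$ independent of $\rho$. Then $u\in C^{1,1}(B_{R/2})$. If $\psi\in C^2(B_R)$, then $u\in C^2(B_{R/4})$.
\end{lem}

\begin{proof}
Take $\rho=R$ in \eqref{two}. By Lemma \ref{bound}, $J_R$ is bounded in $B_{R/2}$, and hence so is $D^2u$. In particular $\nu$ has no atoms in $B_{R/2}$, so $J_\rho$ and $\omega_\rho$ tend to zero pointwise in this ball as $\rho\downarrow0$. By Dini's theorem, $\omega_\rho\to0$ uniformly on $\overline B_{R/3}$.

Now let $\psi\in C^2$. In view of \eqref{two}, it suffices to prove that $J_\rho\to0$ uniformly in $B_{R/4}$. If $J_\rho(x)>0$ and $z\in\supp\nu$ is nearest to $x$, then $|x-z|<\rho$ and $J_\rho(x)\le J_{2\rho}(z)$. So, if the convergence is not uniform, there exist $\ve>0$, $\rho_j\downarrow0$ and $z_j\in\overline B_{R/3}\cap\supp\nu$ with
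\[
J_{\rho_j}(z_j)\ge2\ve,\qquad z_j\to z .
\]
Since $J_{\rho_j}(z)\to0$, we may assume that $r_j:=|z_j-z|>0$.

Fix a small $\rho$ with $\omega_\rho(z)<c\ve/4$. For large $j$ we have $J_\rho>\ve$ near $z_j$, so that
\[
D^2w\le A_\rho-D^2\psi+(\omega_\rho-c\ve)\Id\quad\text{a.e.\ near }z_j .
\]
The right-hand side is continuous. It must be nonnegative at $z_j$, since otherwise $w$ would be strictly concave on a segment centered at its minimum point $z_j$. Letting $j\to\infty$ gives $A_\rho(z)-D^2\psi(z)\ge(c\ve-\omega_\rho(z))\Id$. The second inequality in \eqref{two} now yields
\begin{equation}\label{low}
D^2w\ge\big(\tfrac12c\ve-CJ_\rho\big)\Id\quad\text{a.e.\ near }z .
\end{equation}
For $r<\rho$, the mean of $\log^+(\rho/|\cdot-y|)$ over $B_r(z)$ is at most $\log^+(2\rho/|z-y|)$ if $|z-y|\ge2r$, and at most $\log(\rho/r)+C$ otherwise. As $\nu(\{z\})=0$, it follows that
\begin{equation}\label{mean}
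\limsup_{r\downarrow0}\frac1{|B_r|}\int_{B_r(z)}J_\rho\,dx\le J_{2\rho}(z).
\end{equation}

Since $w(z)=0$ and $\nabla w(z)=0$, the functions $r_j^{-2}w(z+r_jx)$ are bounded in $C^{1,1}(B_2)$. A subsequence converges uniformly to some $w_\infty\ge0$, which vanishes at the origin and at a point of $\pd B_1$. Passing to the limit in \eqref{low} with the help of \eqref{mean}, and then letting $\rho\downarrow0$, we obtain $D^2w_\infty\ge\frac12c\ve\,\Id$ in the sense of distributions. A strictly convex function cannot have two minimum points, so this is a contradiction.
\end{proof}

\section{Regularity of solutions in low dimensions}

We recall two classical facts. The first is the plane wave formula \cite[Chapter III]{J}.

\begin{prop}\label{john}
Let $P$ be a homogeneous polynomial of degree $2m$, positive on $S^{N-1}$, and suppose that $\ell:=2m-N\in\{0,1,2\}$. There is a constant $c_0=c_0(N,m)>0$ such that
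\[
W(x)=c_0\int_{S^{N-1}}\frac{k_\ell(x\cdot\xi)}{P(\xi)}\,dS,\qquad
k_0(t)=-\log|t|,\quad k_1(t)=-|t|,\quad k_2(t)=t^2\log|t|,
\]
is a fundamental solution of $(-1)^mP(\pd)$.
\end{prop}

The function $W$ is smooth away from the origin, and $D^jW$ is homogeneous of degree $\ell-j$ for $j>\ell$. Differentiation gives
\begin{align}
D^2W(x)&=-\frac{2c_0}{|x|}\int_{S^{N-1}\cap x^\perp}\frac{\xi\otimes\xi}{P(\xi)}\,d\mathcal H^{N-2}&&\text{if }\ell=1,\label{W1}\\
D^2W(x)&=Q\log|x|+H(x),\qquad Q=2c_0\int_{S^{N-1}}\frac{\xi\otimes\xi}{P(\xi)}\,dS&&\text{if }\ell=2,\label{W2}
\end{align}
where $H$ is smooth away from the origin and homogeneous of degree zero. We write $W_y,Q_y,H_y$ for the objects associated with $P(y,\cdot)$. By \eqref{ell}, all bounds on them are uniform in $y$.

The second fact consists of the interior $L^p$ and Schauder estimates in divergence form (see \cite{ADN} and \cite[Chapter 6]{Mo}).

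\begin{prop}\label{adn}
Assume \eqref{ell} in a ball $B$. Let $B'\Subset B$, and let $v\in H^m(B)$ satisfy $Lv=\sum_{|\alpha|=m}D^\alpha g_\alpha$. Then, for $2\le p<\infty$ and $0<\theta\le\gamma$,
\[
\|v\|_{W^{m,p}(B')}\le C\big(\|v\|_{L^2(B)}+\|g\|_{L^p(B)}\big),\qquad
\|v\|_{C^{m,\theta}(B')}\le C\big(\|v\|_{L^2(B)}+\|g\|_{C^{0,\theta}(B)}\big).
\]
The constants depend on $L$ only through $N$, $m$, $\lambda$, $\gamma$ and the $C^{0,\gamma}$ norms of the coefficients.
\end{prop}

Let $N\le2m-1$. A solution of \eqref{P} is then continuous, by the Sobolev embedding. Testing with nonnegative functions, and with functions supported in $\{u>\psi\}$, we find that
\begin{equation}\label{mu}
\begin{gathered}
u\in H^m(\Omega)\cap C^0(\Omega),\qquad u\ge\psi,\\
\mu:=Lu-f\ \text{ is a nonnegative measure supported in }\{u=\psi\}.
\end{gathered}
\end{equation}
Only \eqref{mu} will be used in the linear theory. We work near an arbitrary point of $\Omega$, which we take as the origin. Fix $R\le1/8$ so small that $B_{4R}\Subset\Omega$ and $a$ is coercive on $H^m_0(B_{4R})$. This is possible by Plancherel's theorem and the continuity of the coefficients. Let $\nu$ be the restriction of $\mu$ to $\overline B_{2R}$, and set
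\[
\Theta=\|u\|_{H^m(\Omega)}+\|f\|_{L^\infty(\Omega)},\qquad\theta=\gamma/2 .
\]
Testing with a cutoff function shows that $\nu(\R^N)\le C\Theta$.

\begin{lem}\label{rep}
Assume \eqref{mu}, with $\ell=2m-N\in\{1,2\}$. Then
\begin{equation}\label{repr}
D^2u(x)=D^2u_1(x)+\int\big[D^2W_y(x-y)+D^2Z_y(x)\big]\,d\nu(y)\quad\text{for a.e.\ }x\in B_R,
\end{equation}
where $\|u_1\|_{C^2(\overline B_R)}\le C\Theta$ and, uniformly in $y\in\overline B_{2R}$,
\begin{enumerate}
\item[{\rm(a)}] $\|Z_y\|_{C^{\ell,\theta}(B_{3R})}\le C${\rm;}
\item[{\rm(b)}] $|D^2Z_y(x)|\le C|x-y|^{\theta-1}$ for $x\in B_R\setminus\{y\}$, if $\ell=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in\overline B_{2R}$ we have $L[W_y(\cdot-y)]=\delta_y-\sum D^\alpha g_\alpha$, where
\[
g_\alpha(x)=(-1)^m\sum_{|\beta|=m}\big(a_{\alpha\beta}(y)-a_{\alpha\beta}(x)\big)D^\beta W_y(x-y).
\]
Let $x\in B_{4R}$ and $\rho=|x-y|$. On $B_{\rho/2}(x)\cap B_{4R}$ we have
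\begin{equation}\label{g}
\sup|g|+\rho^\gamma[g]_{C^{0,\gamma}}\le C\rho^{\ell-m+3\gamma/4};
\end{equation}
the loss of $\gamma/4$ absorbs the logarithm that occurs when $m=\ell=2$. Since $2(m-\ell)<N$, we have $g\in L^2(B_{4R})$ and $W_y(\cdot-y)\in H^m(B_{4R})$, and both depend continuously on $y$ in these spaces. Let $Z_y\in H^m_0(B_{4R})$ be the solution of $LZ_y=\sum D^\alpha g_\alpha$ given by the Lax--Milgram theorem. It is bounded in $H^m$ and continuous in $y$.

If $m>\ell$, define $p>2$ by $N/p=m-\ell-\theta$. By \eqref{g}, $g$ is bounded in $L^p$, so (a) follows from Proposition \ref{adn} and the embedding $W^{m,p}\subset C^{\ell,\theta}$. If $m=\ell=2$, then \eqref{g} shows that $g$ is bounded in $C^{0,\theta}$, and (a) follows from the Schauder estimate.

To prove (b), let $T$ be the first order Taylor polynomial of $Z_y$ at $y$. For $x\in B_R$, the ball $B_{\rho/2}(x)$ lies in $B_{3R}$, and $|Z_y-T|\le C\rho^{1+\theta}$ on it. Moreover $LT=0$. Rescaling this ball to unit size does not increase the H\"older norms of the coefficients. The Schauder estimate and \eqref{g} therefore give
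\[
\rho^2|D^2Z_y(x)|\le C\rho^{1+\theta}+C\rho^m\rho^{1-m+3\gamma/4}\le C\rho^{1+\theta}.
\]

Finally, $U=\int[W_y(\cdot-y)+Z_y]\,d\nu(y)$ is well defined in $H^m(B_{4R})$, with norm at most $C\Theta$, and $LU=\nu$. Hence $u_1=u-U$ solves $Lu_1=f$ in $B_{2R}$. Convolving with the fundamental solution of $\Delta^m$, we can write $f=\sum_{|\alpha|=m}D^\alpha f_\alpha$ in this ball, with $\|f_\alpha\|_{C^{0,\gamma}}\le C\|f\|_{L^\infty}$. Proposition \ref{adn} gives the bound on $u_1$, and \eqref{repr} follows from Fubini's theorem.
\end{proof}

\begin{thm}\label{lin}
Assume \eqref{mu}. If $N=2m-1$, then \eqref{est} holds. If $N=2m-2$ and $\psi\in C^2(\Omega)$, then $u\in C^2(\Omega)$.
\end{thm}

\begin{proof}
Let $N=2m-1$ and $I(x)=\int|x-y|^{-1}d\nu(y)$. By \eqref{W1}, we have $\Delta W_y(x)\le-c/|x|$ and $|D^2W_y(x)|\le C/|x|$. The term $D^2Z_y$ is less singular by Lemma \ref{rep}\,(b). So, with a smaller $c$, formula \eqref{repr} gives
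\[
\Delta u\le C\Theta-cI,\qquad|D^2u|\le C(\Theta+I)\qquad\text{a.e.\ in }B_R .
\]
Lemma \ref{bound} and a covering argument yield \eqref{est}.

Let $N=2m-2$. The matrix field
\[
A_\rho(x)=D^2u_1(x)+\int\Big[D^2Z_y(x)+Q_y\log\max\{\rho,|x-y|\}+\min\Big\{1,\frac{|x-y|}\rho\Big\}H_y(x-y)\Big]d\nu(y)
\]
is continuous on $\overline B_R$. By \eqref{W2} and \eqref{repr},
\[
A_\rho(x)-D^2u(x)=\int Q_y\log^+\frac\rho{|x-y|}\,d\nu(y)+O\big(\nu(B_\rho(x))\big).
\]
Since $c\,\Id\le Q_y\le C\,\Id$, inequality \eqref{two} holds and Lemma \ref{cont} applies.
\end{proof}

We turn to the nonlinear problem. Let $u$ be as in Theorem \ref{nonlin}. Subtracting a linear function from $F$, we may assume that $F'(0)=0$. As before, $u$ is continuous, and $\mu=\dv\dv F'(D^2u)$ is a nonnegative measure supported in $\{u=\psi\}$. The next lemma is proved by Frehse's method of difference quotients \cite{F1}.

\begin{lem}\label{H3}
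We have $u\in H^3_{loc}(\Omega)$.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega)$, let $e$ be a unit vector, and write $\pd_hv=(v(\cdot+he)-v)/h$. At a zero $x$ of $w=u-\psi$,
\[
\pd_{-h}(\eta^4\pd_hw)(x)=h^{-2}\big[\eta^4(x)w(x+he)+\eta^4(x-he)w(x-he)\big]\ge0 .
\]
Since $\psi\in C^{1,1}$, it follows that $\pd_{-h}(\eta^4\pd_hu)\ge-C$ on $\supp\mu$. Integrating against $\mu$, we get
\[
\int\pd_h\big[F'(D^2u)\big]:D^2(\eta^4\pd_hu)\,dx\le C
\]
for small $h$. The bounds on $F''$ now give
\[
\lambda\int\eta^4|D^2\pd_hu|^2dx\le C+C\int\eta^2|D^2\pd_hu|\,\big(|\nabla\pd_hu|+|\pd_hu|\big)\,dx .
\]
By Young's inequality, the left-hand side is bounded independently of $h$.
\end{proof}

The coefficients $F''(D^2u)$ are not known to be continuous, so we freeze them anew at each scale. The resulting errors are quadratic, and Lemma \ref{H3} makes them summable.

\begin{proof}[Proof of Theorem \ref{nonlin}]
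Let $B_{4R}\Subset\Omega$, $R\le1$. Choose $\tilde u\in H^3(\R^2)$ with compact support and $\tilde u=u$ in $B_{3R}$, and put $X=D^2\tilde u$. Then
\[
\dv\dv F'(X)=\nu+T,
\]
where $\nu$ is the restriction of $\mu$ to $\overline B_{2R}$, and $T\in H^{-2}(\R^2)$ has compact support and vanishes in $B_{2R}$. Let $A_r=X*\Gamma_r$, where $\Gamma_r$ is the Gaussian with Fourier transform $e^{-r^2|\xi|^2/2}$. We shall verify \eqref{two} with $\tilde\nu=\nu+|\nabla X|^2dx$.

For a symmetric matrix $A$, define a matrix-valued kernel $K_A$ by
\[
\widehat{K_A}(\xi)=\frac{|\xi|^2\,\xi\otimes\xi}{F''(A)[\xi\otimes\xi,\xi\otimes\xi]}\,e^{-|\xi|^2/2}.
\]
The first factor is smooth away from the origin and homogeneous of degree zero. Hence, uniformly in $A$,
\begin{equation}\label{K}
c\,\Id\le K_A(0)\le C\,\Id,\qquad|D^jK_A(y)|\le C(1+|y|)^{-2-j}\quad(j=0,1,2).
\end{equation}
Taking Fourier transforms, we see that $r\pd_rA_r=K_A(\cdot/r)*\dv\dv(F''(A)X)$ for every constant matrix $A$. We evaluate this at $x\in B_R$, with $A=A_r(x)$ and $r\le R$. The difference $F''(A)X-F'(X)$ equals a constant plus $O(|X-A|^2)$, and $D^2K_A$ has integral zero. The contribution of $T$ is $O(r^2)$, by \eqref{K}. Thus
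\begin{equation}\label{ode}
\Big|r\pd_rA_r(x)-\int K_A\Big(\frac{x-y}r\Big)d\nu(y)\Big|
\le Cr^2+\frac C{r^2}\int\frac{|X(y)-A|^2}{(1+|x-y|/r)^4}\,dy .
\end{equation}

Let $\tau(s)=\min\{s,1/s\}$. We claim that the last term in \eqref{ode} is at most $C\int\tau(|x-y|/r)|\nabla X|^2dy$. By scaling we may take $x=0$ and $r=1$. Let $X_j$ be the mean of $X$ over $B_{2^j}$, $j\ge0$. The Sobolev--Poincar\'e and Cauchy--Schwarz inequalities give
\[
4^{-j}\int_{B_{2^j}}|X-X_j|^2\le C4^{-j}\Big(\int_{B_{2^j}}|\nabla X|\Big)^2\le Cb_j,\qquad
b_j:=2^{-j}\int_{B_{2^j}}|y|\,|\nabla X|^2dy .
\]
In particular $|X_j-X_0|^2\le Cj\sum_{i\le j}b_i$. Summing over dyadic annuli, we obtain
\[
\int\frac{|X-X_0|^2}{(1+|y|)^4}\,dy\le C\sum_{j\ge0}(j+1)4^{-j}b_j\le C\int\tau(|y|)|\nabla X|^2dy .
\]
Since $|A-X_0|^2\le\int\Gamma_1|X-X_0|^2dy$, the claim follows.

By \eqref{K}, $|K_A(y)-K_A(0)\mathbf 1_{\{|y|<1\}}|\le C\tau(|y|)$. Therefore \eqref{ode} becomes
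\[
\big|r\pd_rA_r(x)-\nu(B_r(x))K_{A_r(x)}(0)\big|\le Cr^2+C\int\tau\Big(\frac{|x-y|}r\Big)d\tilde\nu(y).
\]
We integrate over $(0,\rho)$ with respect to $dr/r$. Since $A_r\to D^2u$ a.e.\ in $B_R$ as $r\downarrow0$, and $\int_0^\rho\tau(s/r)\,dr/r\le2\min\{1,\rho/s\}$, we obtain \eqref{two} from \eqref{J} and \eqref{K}. Lemma \ref{cont} gives the theorem.
\end{proof}

\section{Unbounded second derivatives in the critical dimension}

In this section $N=2m$, except in the final proof. We write $x=(x',x'')$ and $\xi=(\xi',\zeta)$ for points of $\R^3\times\R^{2m-3}$, and we set $E=\{x''=0\}$. Consider the quadratic forms
\[
q_0=\xi_3^2,\qquad q_1=\xi_1^2+\xi_2^2-\xi_3^2,\qquad q_2=|\zeta|^2-\xi_3^2 ,
\]
and, for $\ve,\delta>0$, the operator $L=(-1)^mP(\pd)$ with symbol
\begin{equation}\label{symb}
P(\xi)=|\zeta|^{2m-4}\big(q_1^2+q_2^2+\ve q_0^2\big)+\delta|\xi|^{2m}.
\end{equation}
The first term is a sum of squares of polynomials of degree $m$. Hence $P$ comes from a symmetric, positive definite matrix $(a_{\alpha\beta})$.

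The symbol is invariant under $O(2)\times O(1)\times O(2m-3)$. The symmetric matrices invariant under this group form the three-dimensional space $\mathcal D$ spanned by the matrices of $q_0,q_1,q_2$. For $t\ge0$ and $j=0,1,2$ we define
\[
g_j^{\ve,\delta}(t)=\int_0^\infty\frac{q_j(\xi)}{P(\xi)}\,s^{2m-4}\,ds,\qquad\text{where }\xi=(t,0,1,\zeta),\ |\zeta|=s .
\]
We also need the Abel transform
\begin{equation}\label{abel}
\mA g(z)=\int_0^z\frac{t\,g(t)}{\sqrt{z^2-t^2}}\,dt=z\int_0^1g\big(z\sqrt{1-s^2}\big)\,ds,\qquad z>0 .
\end{equation}
It maps locally bounded functions on $[0,\infty)$ to locally bounded functions, and locally Lipschitz functions to locally Lipschitz functions. Its monotonicity will serve as a sign test, as it does for intersection bodies of revolution in \cite{G}.

Let $0\le h\in C_c^\infty(\R\setminus\{0\})$ be even, and let $0\le\chi\in C_c^\infty(0,\infty)$ with $2\pi\int\chi=1$. We denote by $\sigma$ the measure on $E$ with the smooth, compactly supported density
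\[
\chi(\rho)\,h(x_3/\rho),\qquad\rho=(x_1^2+x_2^2)^{1/2}.
\]
Let $v=W*\sigma$, where $W$ is the fundamental solution from Proposition \ref{john}.

\begin{lem}\label{hess}
The function $v$ belongs to $C^2(\R^N)\cap H^m_{loc}(\R^N)$, and $\nabla v$ and $D^2v$ are bounded. Moreover $D^2v(0)\in\mathcal D$, and there is a constant $c_1=c_1(m)>0$ such that
\begin{equation}\label{formula}
q_j(\pd)v(0)=c_1\int_0^\infty h'(z)\,\mA g_j^{\ve,\delta}(z)\,dz,\qquad j=0,1,2 .
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of $\sigma$ is a Schwartz function of $\xi'$ alone. Since $2m-3<2m$, we have $\sigma\in H^{-m}$, and $Lv=\sigma$ gives $v\in H^m_{loc}$. By Fubini's theorem,
\[
v(x)=-c_0\int_{S^{N-1}}\frac{\phi_\xi(x\cdot\xi)}{P(\xi)}\,dS,\qquad\phi_\xi(p)=\int\log|p-y\cdot\xi|\,d\sigma(y).
\]
The orthogonal projections of $\sigma$ onto lines of $E$ have smooth, compactly supported densities, with uniform bounds. Hence $|\phi_\xi^{(j)}|\le C|\xi'|^{-j}$ for $j=1,2$. As $\xi'$ has three components, $|\xi'|^{-2}$ is integrable on $S^{N-1}$. We may therefore differentiate twice under the integral sign. This proves the regularity assertions, and shows that
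\begin{equation}\label{sph}
q_j(\pd)v(0)=-c_0\int_{S^{N-1}}\frac{q_j(\xi)}{P(\xi)}\,\phi_\xi''(0)\,dS .
\end{equation}
That $D^2v(0)\in\mathcal D$ follows from the symmetries of $P$ and $\sigma$.

The integrand in \eqref{sph} is even and homogeneous of degree $-2m=-N$ in $\xi$. Its integral over the sphere is thus twice its integral over the hyperplane $\{\xi_3=1\}$. On this hyperplane, let $t=(\xi_1^2+\xi_2^2)^{1/2}>0$. We use the elementary identity
\[
Y(t,z):=\frac1{2\pi}\int_0^{2\pi}\log|z+t\cos\vartheta|\,d\vartheta=
\begin{cases}
\log(t/2)&\text{if }|z|\le t,\\[2pt]
\log\frac12\big(|z|+\sqrt{z^2-t^2}\big)&\text{if }|z|>t.
\end{cases}
\]
In the coordinates $y'=\rho(\cos\vartheta,\sin\vartheta,z)$ we have $d\sigma=\rho^2\chi(\rho)h(z)\,d\rho\,d\vartheta\,dz$. Translating $z$ by $p/\rho$ gives
\[
\phi_\xi(p)=2\pi\int_0^\infty\!\!\int_\R\rho^2\chi(\rho)\,h(z+p/\rho)\big(\log\rho+Y(t,z)\big)\,dz\,d\rho .
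\]
Consequently
\[
\phi_\xi''(0)=\int_\R h''(z)Y(t,z)\,dz=-2\int_t^\infty\frac{h'(z)}{\sqrt{z^2-t^2}}\,dz .
\]
Using polar coordinates in $(\xi_1,\xi_2)$ and in $\zeta$, and exchanging the order of integration, we arrive at \eqref{formula}.
\end{proof}

The symbol \eqref{symb} was chosen for the sake of the following property.

\begin{lem}\label{nomon}
There exist $\ve,\delta>0$ such that $\sum_j\beta_j\,\mA g_j^{\ve,\delta}$ is nondecreasing on $(0,\infty)$ only if $\beta=(\beta_0,\beta_1,\beta_2)=0$.
\end{lem}

\begin{proof}
As $\delta\downarrow0$, the functions $g_j^{\ve,\delta}$ converge pointwise and locally boundedly to $g_j^{\ve}:=g_j^{\ve,0}$. By the compactness of $\{|\beta|=1\}$, it is enough to find $\ve>0$ for which the assertion holds with $\delta=0$.

Set $\kappa=((t^2-1)^2+\ve)^{1/2}$. Then
\[
g_0^\ve=\int_0^\infty\frac{ds}{(s^2-1)^2+\kappa^2},\qquad g_1^\ve=(t^2-1)g_0^\ve,\qquad
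g_2^\ve=\int_0^\infty\frac{(s^2-1)\,ds}{(s^2-1)^2+\kappa^2}.
\]
With the principal branch of the square root,
\[
g_2^\ve+i\kappa g_0^\ve=\int_0^\infty\frac{ds}{s^2-1-i\kappa}=\frac{\pi i}2(1+i\kappa)^{-1/2}.
\]
It follows that $M_\ve:=\int_0^2t\,g_0^\ve\,dt\to\infty$ as $\ve\downarrow0$, and that the measures $M_\ve^{-1}t\,g_0^\ve\,dt$ converge weakly on bounded intervals to the unit mass at $t=1$. Moreover $|g_1^\ve|,|g_2^\ve|\le\pi/2$, and for $t\ne1$ these two functions converge to
\[
g_1(t)=\frac\pi2\,\mathrm{sign}(t-1)\,\mathrm{Re}\,\big(1+i|t^2-1|\big)^{-1/2},\qquad
g_2(t)=-\frac\pi2\,\mathrm{Im}\,\big(1+i|t^2-1|\big)^{-1/2}.
\]

Suppose that for each $\ve>0$ some $\beta^\ve\neq0$ gives a nondecreasing function. We normalize $(M_\ve\beta_0^\ve,\beta_1^\ve,\beta_2^\ve)$ to have length one. Along a sequence $\ve\downarrow0$ it converges to a unit vector $(\beta_0,\beta_1,\beta_2)$. Passing to the limit in the sense of distributions, we find that
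\[
\Phi(z)=\beta_0\,\frac{\mathbf 1_{\{z>1\}}}{\sqrt{z^2-1}}+\beta_1\,\mA g_1(z)+\beta_2\,\mA g_2(z)
\]
is nondecreasing on $(0,\infty)$. In particular it is bounded near $z=1$, so $\beta_0=0$.

The functions $g_2$ and $g_1-\pi\mathbf 1_{\{t>1\}}$ are locally Lipschitz. Hence $\Phi(z)-\pi\beta_1\sqrt{(z^2-1)_+}$ is locally Lipschitz, which forces $\beta_1\ge0$.

Finally, for $t<1$ we have $g_1+ig_2=-\frac\pi2(1+i-it^2)^{-1/2}$. Differentiating the second expression in \eqref{abel}, we obtain for $0<z<1$
\[
(\mA g_1+i\mA g_2)'(z)=-\frac\pi2\int_0^1\frac{(1+i)\,ds}{(1+i-iz^2+iz^2s^2)^{3/2}}
=-\frac\pi2\,\frac{(1+i)^{1/2}}{1+i-iz^2}.
\]
The limits as $z\downarrow0$ and $z\uparrow1$ are positive multiples of $-e^{-i\pi/8}$ and $-e^{i\pi/8}$, respectively. Since $\Phi'\ge0$, we get
\[
-\beta_1\cos\frac\pi8\pm\beta_2\sin\frac\pi8\ge0
\]
for both signs. Together with $\beta_1\ge0$, this gives $\beta_1=\beta_2=0$, a contradiction.
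\end{proof}

\begin{thm}\label{counter}
Let $\ve,\delta$ be as in Lemma \ref{nomon}. There exist $\psi\in C^2(\overline B_1)$, negative on $\pd B_1$, and a solution $u\in H^m_0(B_1)$ of \eqref{P} with $f=0$, such that $u\in C^2(B_1\setminus\{0\})$ and $|D^2u(x)|\to\infty$ as $x\to0$.
\end{thm}

\begin{proof}
By \eqref{formula}, the matrix $D^2v(0)$ does not depend on $\chi$, and as $h$ varies it ranges over a convex cone in $\mathcal D$. If this cone were not all of $\mathcal D$, it would lie in a closed half-space. There would then be $\beta\ne0$ such that $\int_0^\infty h'\sum_j\beta_j\mA g_j^{\ve,\delta}\,dz\le0$ for every admissible $h$, contrary to Lemma \ref{nomon}. We can therefore choose $h$ so that
\[
D^2v(0)=\Pi,
\]
the orthogonal projection onto $E^\perp$. We then choose $\chi$ so that $\supp\sigma\subset B_1$.

The function $v$ is smooth away from $\supp\sigma$, in particular near the origin. For large $|y|$ and $j\ge1$ we have $|D^jv(y)|\le C_j|y|^{-j}$. Together with Lemma \ref{hess}, this gives $|v(y)|\le C\log(2+|y|)$ and
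\begin{equation}\label{decay}
\big|D^2v(y)-\mathbf 1_{\{|y|<1\}}\Pi\big|\le C\min\{|y|,|y|^{-1}\}.
\end{equation}
Define
\[
u_0(x)=\sum_{k=1}^\infty\frac{4^{-k}}k\,v(2^kx).
\]
The series converges in $C^1_{loc}(\R^N)$ and in $C^2_{loc}(\R^N\setminus\{0\})$. It also converges in $H^m(B_2)$, because $N=2m$ and
\[
\int_{B_2}\big|D^m[v(2^k\cdot)]\big|^2dx=\int_{B_{2^{k+1}}}|D^mv|^2dy\le Ck .
\]
Let $\sigma_k$ be the image of $\sigma$ under $y\mapsto2^{-k}y$. Then
\[
Lu_0=\mu:=\sum_{k=1}^\infty\frac{4^{-k}}k\,\sigma_k
\]
is a finite nonnegative measure, supported in $E\cap\overline B_{1/2}$. By \eqref{decay}, for $x\neq0$,
\begin{equation}\label{blow}
\Big|D^2u_0(x)-\Big(\sum_{2^k|x|<1}\frac1k\Big)\Pi\Big|\le C\sum_{k=1}^\infty\frac1k\min\Big\{2^k|x|,\frac1{2^k|x|}\Big\}.
\end{equation}
The right-hand side is bounded and tends to zero as $x\to0$. The coefficient of $\Pi$ tends to $+\infty$, so $|D^2u_0(x)|\to\infty$.

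We now construct the obstacle. Since $\Pi$ vanishes on $E$, \eqref{blow} shows that the Hessian of the $C^1$ function $x'\mapsto u_0(x',0)$ tends to zero at the origin. Hence this function is of class $C^2$. Since $\Pi\ge0$, \eqref{blow} also gives $D^2u_0\ge-2M\,\Id$ away from the origin, for some $M>0$. As $u_0$ is even in $x''$, Taylor's formula yields
\[
u_0(x)\ge\psi_0(x):=u_0(x',0)-M|x''|^2 ,
\]
first for $x'\ne0$ and then everywhere by continuity. Equality holds on $E$.

The function $u_0$ is smooth near $\pd B_1$. So the solution $u_1$ of $Lu_1=0$ with $u_1-u_0\in H^m_0(B_1)$ belongs to $C^\infty(\overline B_1)$ (see \cite{ADN}). Set
\[
u=u_0-u_1,\qquad\psi=\psi_0-u_1-\big(|x|-\tfrac12\big)_+^3 .
\]
Then $u\in H^m_0(B_1)\cap C^0(\overline B_1)$, $\psi\in C^2(\overline B_1)$, and $\psi<0$ on $\pd B_1$. Moreover $u\ge\psi$, $Lu=\mu$, and $u=\psi$ on $\supp\mu$.

It remains to check the variational inequality. Let $\vp\in H^m_0(B_1)$ satisfy $\vp\ge\psi-u$ a.e. Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ in $B_{3/4}$, and let $\vp_j$ be mollifications of $\eta\vp$ by nonnegative kernels. Then
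\[
a(u,\vp)=a(u,\eta\vp)=\lim_{j\to\infty}\int\vp_j\,d\mu .
\]
On $\supp\mu$, the function $\vp_j$ is bounded below by the corresponding mollification of the continuous function $\psi-u$, which tends to zero uniformly there. Hence $a(u,\vp)\ge0$.
\end{proof}

\begin{rem}\label{smooth}\rm
Choose smooth obstacles $\psi_j\le\psi$ converging to $\psi$ in $C^2(\overline B_1)$, and let $u_j$ minimize $a(v,v)$ among all $v\in H^m_0(B_1)$ with $v\ge\psi_j$. Then $a(u_j,u_j)\le a(u,u)$, and every weak limit point of $(u_j)$ lies above $\psi$. By uniqueness of the minimizer, $u_j\rightharpoonup u$, so $\|D^2u_j\|_{L^\infty(B_{1/2})}\to\infty$. Thus \eqref{est} fails for $N=2m$ even if only smooth obstacles are admitted.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\le2m-1$ and let $u$ solve \eqref{P}, so that \eqref{mu} holds. Conditions \eqref{ell} and \eqref{mu} persist if we regard all functions as defined on $\Omega\times(0,1)$, independent of the new variable $t$, and replace $L$ by $L+(-1)^m\pd_t^{2m}$. Repeating this step, we reduce (i) to the case $N=2m-1$ and (ii) to the case $N=2m-2$. Both cases are covered by Theorem \ref{lin}.

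For $N=2m$, assertion (iii) is Theorem \ref{counter}. For $N>2m$, take $\Omega=B_1\times(0,1)^{N-2m}$, with $B_1\subset\R^{2m}$, and extend $u$ and $\psi$ as functions independent of the new variables. Use the symbol \eqref{symb}, in which $|\xi|$ now denotes the norm of $\R^N$. Suppose that $\vp\in H^m_0(\Omega)$ and $u+\vp\ge\psi$. The mean $\bar\vp$ of $\vp$ over the new variables belongs to $H^m_0(B_1)$ and satisfies $u+\bar\vp\ge\psi$. The value of $a(u,\vp)$ on $\Omega$ equals that of $a(u,\bar\vp)$ on $B_1$, which is nonnegative. Hence $u$ solves \eqref{P} in $\Omega$, and it does not belong to $C^{1,1}_{loc}(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, {\it Comm. Pure Appl. Math.} {\bf 12} (1959), 623--727.

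\bibitem{Al} G. Aleksanyan, Regularity of the free boundary in the biharmonic obstacle problem, arXiv:1603.06819.

\bibitem{BK} H. Brezis and D. Kinderlehrer, The smoothness of solutions to nonlinear variational inequalities, {\it Indiana Univ. Math. J.} {\bf 23} (1974), 831--844.

\bibitem{CF} L. A. Caffarelli and A. Friedman, The obstacle problem for the biharmonic operator, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 6} (1979), 151--184.

\bibitem{CFT} L. A. Caffarelli, A. Friedman and A. Torelli, The two-obstacle problem for the biharmonic operator, {\it Pacific J. Math.} {\bf 103} (1982), 325--335.

\bibitem{DH} D. Danielli and A. Haj Ali, A survey on obstacle-type problems for fourth order elliptic operators, arXiv:2211.09311.

\bibitem{F1} J. Frehse, Zum Differenzierbarkeitsproblem bei Variationsungleichungen h\"oherer Ordnung, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 36} (1971), 140--149.

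\bibitem{F2} J. Frehse, On the regularity of the solution of a second order variational inequality, {\it Boll. Un. Mat. Ital.} (4) {\bf 6} (1972), 312--315.

\bibitem{F3} J. Frehse, On the regularity of the solution of the biharmonic variational inequality, {\it Manuscripta Math.} {\bf 9} (1973), 91--103.

\bibitem{G} R. J. Gardner, Intersection bodies and the Busemann--Petty problem, {\it Trans. Amer. Math. Soc.} {\bf 342} (1994), 435--445.

\bibitem{GRS} H.-Ch. Grunau, G. Romani and G. Sweers, Differences between fundamental solutions of general higher order elliptic operators and of products of second order operators, {\it Math. Ann.} {\bf 381} (2021), 1031--1084.

\bibitem{J} F. John, {\it Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.

\bibitem{L} N. S. Landkof, {\it Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Mo} C. B. Morrey, Jr., {\it Multiple Integrals in the Calculus of Variations}, Springer, 1966.

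\bibitem{M} M. M\"uller, An anisotropic Alt--Caffarelli problem of higher order, arXiv:2505.20923.

\bibitem{Sc} B. Schild, A regularity result for polyharmonic variational inequalities with thin obstacles, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 11} (1984), 87--122.

\end{thebibliography}

\end{document}
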